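\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{define}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\wpp}{\mathbf{w}_{\mathbf{p}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{Range}

\title[Jordan structure of periodic NLS waves]{A short proof of the Jordan
structure theorem for periodic waves of NLS type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leisman, Bronski, Johnson and Marangell determined the generalized kernel of the
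linearization of a nonlinear Schr\"odinger equation about a periodic traveling
wave with non-trivial phase. Their theorem expresses the dimensions of the kernel
and of the second generalized kernel through a $4\times4$ matrix and its leading
$2\times2$ block. We give a short proof of the full theorem. The four rows of the
matrix are the two conditions for a parameter derivative of the wave to be
periodic and the two conditions for it to lie in the range of the linearization.
The null space of the matrix is therefore the very space whose dimension is
sought, and neither a Gram matrix nor a determinant identity is required. The
same formulas give the normal forms for longitudinal and transverse modulations
together, without the perturbation theory of Jordan blocks.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the periodic traveling waves of
\begin{equation}\label{NLS}
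 i w_t = w_{xx} + \zeta f(|w|^2) w ,
\end{equation}
which are also $z$-independent solutions of
\begin{equation}\label{NLS2}
 i w_t = w_{xx} \pm w_{zz} + \zeta f(|w|^2) w .
\end{equation}
The response of such a wave to slow modulations is decided by the generalized
kernel of the co-periodic linearization $\cL$. Leisman, Bronski, Johnson and
Marangell \cite[Theorem 1]{LBJM} showed that this space consists of two explicit
Jordan chains of length two when two determinants are non-zero, and they gave
formulas for the additional dimensions that appear when a determinant vanishes.
From this they derived normal forms for the spectrum near the origin
\cite[Corollaries 1 and 2]{LBJM}. Their proof builds the chains, evaluates the
Gram matrix of left and right generalized eigenvectors entry by entry, and then
passes to a $4\times 4$ determinant by Dodgson condensation. The normal forms
require in addition a perturbation result for Jordan blocks and a further list of
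integrals.

Several of the ideas that we use have a long history. Weinstein \cite{W}
generated Jordan chains from parameter derivatives of a solitary wave, and
Bronski and Johnson \cite{BJ} did so for periodic waves of KdV type. We take this
device, along with the use of the Fredholm alternative, from \cite{LBJM}. For the
cubic equation, Gallay and H\u{a}r\u{a}gu\c{s} \cite{GH} studied the map from the
first integrals of the profile to its period and phase increment. For systems of
Korteweg type, Benzoni-Gavage, Noble and Rodrigues \cite{BNR}, following Serre
\cite{Serre}, connected the generalized kernel with the parametrization of waves
by their period and conserved quantities, and Benzoni-Gavage, Mietka and Rodrigues
\cite{BMR} expressed co-periodic stability criteria through the Hessian of the
action. Clarke and Marangell \cite{CM}, taking the results of \cite{LBJM} as
given, matched the longitudinal normal form with Whitham's equations
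\cite{Whitham}. The closest later work is that of Audiard and Rodrigues \cite{AR}.
For a larger class of Schr\"odinger equations they expand a periodic Evans
function in terms of the Hessian of the action. This gives the dispersion relation
near the origin, and it shows that zero has algebraic multiplicity four exactly
when the Hessian is invertible. The order of vanishing of an Evans function does
not by itself determine the dimensions of the successive kernels, which are the
subject of \cite[Theorem 1]{LBJM}.

Our contribution is a shorter argument for that theorem. It uses only basic ODE
theory and the Fredholm alternative, and no result of the papers above. The proof
is complete at the end of Section \ref{sec:jordan}. In Section \ref{sec:mod} we
show that the same formulas also yield the two normal forms.

As to notation, operators are calligraphic, while vectors and matrices are bold.
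A prime on a function of $y$ is $d/dy$, parameter subscripts are partial
derivatives, and $\{g,h\}_{a,b}=g_ah_b-g_bh_a$. Until Section \ref{sec:mod} all
spaces are real and $\C$ is identified with $\R^2$. Thus
$\alpha\cdot\beta=\operatorname{Re}(\bar\alpha\beta)$, and multiplication by $i$
is the matrix $\cJ=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
We write $\langle\mb u,\mb g\rangle=\int_0^T\mb u\cdot\mb g\,dy$, where $T$ is the
period.

\subsection{The meaning of the genericity matrix.}

We first describe the idea informally. Up to rotation and translation the waves
form a four-parameter family, and each wave has a phase increment, a period, a
mass and a momentum. Every tangent vector to the family solves the differential
equation $\cL^2\mb u=0$. It is periodic when it leaves the first two of these
quantities stationary, and it is then in the range of $\cL$ when it also leaves
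the last two stationary. So Jordan chains of length three correspond to null
vectors of the Jacobian of the four quantities. Up to row operations, this
Jacobian is the $4\times4$ matrix of \cite{LBJM}. By imposing the four conditions
at once, we avoid solving the first two and substituting into the last two, which
is the step that produces the Gram matrix.

\subsection{The periodic waves.}

Let $f\in C^1(0,\infty)$ be real, let $F$ be an antiderivative of $f$, and put
\[
 R(A)=2E-\omega A^2-\frac{\kappa^2}{A^2}-\zeta F(A^2).
\]

\begin{define}
A point $(E,\kappa,\omega,\zeta)$ belongs to $\Omega$ if $\kappa>0$ and $R$ is
positive between two simple zeros $0<a_-<a_+$.
\end{define}

Fix such a point and such a pair of zeros, and define $A$ and $S$ by
\[
 A''=\tfrac12\frac{dR}{dA}(A),\quad A(0)=a_-,\quad A'(0)=0,
 \qquad S'=\frac{\kappa}{A^2},\quad S(0)=0 .
\]
Then $A'^2=R(A)$, and $A$ is positive, non-constant and periodic, with least
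period $T$. The profile $\phi=Ae^{iS}$ solves
$\phi''+\omega\phi+\zeta f(|\phi|^2)\phi=0$, so $e^{i\omega t}\phi(x)$ solves
\eqref{NLS}. As in \cite{LBJM}, we work in the Galilean frame in which the wave is
at rest. The constants $\kappa$ and $E$ are the values of the first integrals
\begin{equation}\label{first}
 i\phi\cdot\phi'
 \qquad\text{and}\qquad
 \tfrac12\bigl(|\phi'|^2+\omega|\phi|^2+\zeta F(|\phi|^2)\bigr).
\end{equation}
Since the zeros are simple, the implicit function theorem and smooth dependence
for ODEs show that $T$ is a $C^1$ function of the parameters, as are $A$, $S$ and
their first two $y$-derivatives.

The phase increment, the mass and the action are
\[
 \eta=S(T),\qquad M=\int_0^TA^2\,dy,\qquad K=\int_0^TA'^2\,dy .
\]
The substitution $dy=dA/\sqrt{R}$ turns these into the loop integrals of
\cite{LBJM}. They satisfy the classical relations
\begin{equation}\label{action}
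 K_\kappa=-\eta,\qquad K_E=T,\qquad K_\omega=-M/2 .
\end{equation}
To see this, differentiate $K=\frac12\int_0^T\bigl(A'^2+R(A)\bigr)dy$ with respect
to a parameter $\alpha$. The integrand vanishes at $y=T$, and the variation of $A$
contributes $[A'A_\alpha]_0^T=0$. What remains is $\frac12\int_0^TR_\alpha\,dy$,
with the derivative taken at fixed $A$.

\subsection{The linearized operator and its Jordan chains}\label{sec:jordan}

Substituting $w=e^{i\omega t}(\phi+e^{iS}\mb u)$ in \eqref{NLS} and keeping linear
terms gives $\mb u_t=\cL\mb u$, where $\cL=\cJ\cH$ and, with $\psi=e^{iS}\mb u$,
\begin{equation}\label{Hdef}
 \cH\mb u=-e^{-iS}\bigl(\psi''+\omega\psi+\zeta f(A^2)\psi
 +2\zeta f'(A^2)(\phi\cdot\psi)\phi\bigr).
\end{equation}
In components this is the operator of \cite{LBJM},
\[
 \cL=\begin{pmatrix}\cK&-\cL_-\\ \cL_+&\cK\end{pmatrix},\qquad
 \begin{aligned}
 \cK&=S''+2S'\partial_y,\\
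 \cL_-&=-\partial_y^2-\omega+S'^2-\zeta f(A^2),\\
 \cL_+&=\cL_--2\zeta f'(A^2)A^2 .
 \end{aligned}
\]
Kernels and ranges always refer to $T$-periodic functions. The operator $\cH$ is
self-adjoint on $L^2_{\rm per}$, with domain $H^2_{\rm per}$ and compact
resolvent, so the Fredholm alternative reads
\begin{equation}\label{Fredholm}
 \ran\cL=(\cJ\ker\cL)^\perp .
\end{equation}
Rotating and translating $\phi$ gives two elements of $\ker\cL$,
\[
 \mb z_1=e^{-iS}i\phi=\begin{pmatrix}0\\A\end{pmatrix},\qquad
 \mb z_2=e^{-iS}\phi'=\begin{pmatrix}A'\\AS'\end{pmatrix}.
\]
They are independent because $A'\not\equiv0$, and we call their span $Z$. Let
\[
 \mb D=\begin{pmatrix}
 K_{\kappa\kappa}&K_{\kappa E}&K_{\kappa\omega}&T\\
 K_{\kappa E}&K_{EE}&K_{E\omega}&0\\
 K_{\kappa\omega}&K_{E\omega}&K_{\omega\omega}&0\\
 T&0&0&-M\end{pmatrix},\qquad
 \mb N=\begin{pmatrix}K_{\kappa\kappa}&K_{\kappa E}\\
 K_{\kappa E}&K_{EE}\end{pmatrix}.
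\]
Finally, put $\mb w_\alpha=(A_\alpha,AS_\alpha)^t$ for $\alpha=\kappa,E,\omega$,
and
\begin{gather*}
 \sigma=\{T,\eta\}_{E,\kappa}=-\det\mb N,\qquad
 \rho=\{T,\eta\}_{\omega,E},\qquad \gamma=\{T,\eta\}_{\kappa,\omega},\\
 \nu=-TT_E/2,\qquad \tau=TT_\kappa/2 .
\end{gather*}

\begin{theorem}[{\cite[Theorem 1]{LBJM}}]\label{thm}
Let $(E,\kappa,\omega,\zeta)\in\Omega$.
\begin{enumerate}
\item[(i)] The functions
\begin{align*}
 \mb u_0&=\sigma\mb z_1,&
 \mb u_1&=\rho\,\mb w_\kappa+\gamma\,\mb w_E+\sigma\,\mb w_\omega,\\
 \mb u_2&=\sigma\mb z_2,&
 \mb u_3&=\nu\,\mb w_\kappa+\tau\,\mb w_E+\sigma\,(0,\,yA/2)^t
\end{align*}
are $T$-periodic, with $\cL\mb u_{0,2}=0$ and $\cL\mb u_{1,3}=\mb u_{0,2}$. The
left vectors $\mb v_{0,2}=\mb u_{1,3}^t\cJ$ and $\mb v_{1,3}=-\mb u_{0,2}^t\cJ$
satisfy $\mb v_{1,3}\cL=0$ and $\mb v_{0,2}\cL=\mb v_{1,3}$.
\item[(ii)] The kernel has dimension
\[
 \dim\ker\cL=2+\dim\ker\mb N
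 =2+\dim\ker\begin{pmatrix}T_E&T_\kappa\\ \eta_E&\eta_\kappa\end{pmatrix},
\]
which equals two exactly when $\sigma\ne0$.
\item[(iii)] If $\sigma\neq0$, then $\mb u_0,\dots,\mb u_3$ is a basis of
$\ker\cL^2$, and
\[
 \dim\ker\cL^3-\dim\ker\cL^2=\dim\ker\mb D .
\]
\end{enumerate}
In particular, under the genericity conditions $\sigma\ne0$ and $\det\mb D\ne0$,
the generalized kernel is the direct sum of two Jordan chains of length two.
\end{theorem}

\begin{proof}
\emph{Step 1: four identities.} A Galilean boost supplies a fourth parameter $b$.
The functions $\Phi=Ae^{i(S-by)}$ satisfy
\begin{subequations}\label{exact}
\begin{align}
 &(\partial_y+ib)^2\Phi+\omega\Phi+\zeta f(|\Phi|^2)\Phi=0,\label{ea}\\
 &\Phi(y+T)=e^{i(\eta-bT)}\Phi(y),\label{eb}\\
 &\textstyle\int_0^T|\Phi|^2\,dy=M,\label{ec}\\
 &i\Phi\cdot\Phi'=\kappa-bA^2.\label{ed}
\end{align}
\end{subequations}
Let an overdot denote the derivative, at fixed $y$ and at $b=0$, in a direction
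$\mb p=(\dot\kappa,\dot E,\dot\omega,\dot b)^t\in\R^4$, and put
\[
 \wpp=e^{-iS}\dot\Phi
 =\dot\kappa\,\mb w_\kappa+\dot E\,\mb w_E+\dot\omega\,\mb w_\omega
 -\dot b\,(0,\,yA)^t .
\]
By \eqref{action}, the entries of $\mb d=\mb D\mb p$ are
\begin{equation}\label{rows}
 d_1=T\dot b-\dot\eta,\qquad d_2=\dot T,\qquad d_3=-\dot M/2,\qquad
 d_4=T\dot\kappa-M\dot b .
\end{equation}
The derivatives of the four identities \eqref{exact} are, in the same order,
\begin{subequations}\label{lin}
\begin{align}
 &\cL\wpp=\dot\omega\,\mb z_1-2\dot b\,\mb z_2,\label{la}\\
 &\wpp(y+T)-\wpp(y)=-d_1\mb z_1(y)-d_2\mb z_2(y),\label{lb}\\
 &\langle\cJ\mb z_1,\wpp\rangle=d_3+\tfrac12a_-^2d_2,\label{lc}\\
 &\langle\cJ\mb z_2,\wpp\rangle=-\tfrac12\bigl(d_4+\kappa d_2+a_-^2d_1\bigr).
 \label{ld}
\end{align}
\end{subequations}
Indeed, \eqref{ea} and \eqref{Hdef} give
$\cH\wpp=e^{-iS}(\dot\omega\phi+2i\dot b\phi')$, which we multiply by $i$.
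Identity \eqref{eb} gives
$(\dot\Phi+d_2\phi')(y+T)=e^{i\eta}(\dot\Phi-d_1i\phi)(y)$, which we multiply by
$e^{-iS(y+T)}$. Identity \eqref{ec} gives
$2\langle\phi,\dot\Phi\rangle+a_-^2\dot T=\dot M$, and $\cJ\mb z_1=-e^{-iS}\phi$.
Identity \eqref{ed} gives
\[
 (\mb z_1\cdot\wpp)'-2\,\cJ\mb z_2\cdot\wpp=\dot\kappa-\dot bA^2 .
\]
We integrate this over $[0,T]$, using \eqref{lb}, $\mb z_1\cdot\mb z_1=A^2$ and
$\mb z_1\cdot\mb z_2=\kappa$ for the boundary term.

\smallskip
\emph{Step 2: there are no other solutions.} Let $G$ be the space of all $C^2$
functions $\mb u:\R\to\R^2$, periodic or not, with $\cL\mb u\in Z$. Four initial
values and a right-hand side in $Z$ determine $\mb u$, so $\dim G=6$. By
\eqref{la}, $G$ contains every $\wpp$.

Suppose that $\wpp\in Z$. Then $\dot\omega=\dot b=0$ by \eqref{la}, so
$\dot\kappa$ and $\dot E$ are the derivatives of the first integrals \eqref{first}
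in the direction $\dot\Phi\in\operatorname{span}(i\phi,\phi')$. Rotating or
translating $\phi$ does not change these integrals, so $\mb p=0$. Counting
dimensions, we find that every element of $G$ is uniquely of the form
$\mb z+\wpp$, with $\mb z\in Z$ and $\mb p\in\R^4$. By \eqref{lb},
\begin{equation}\label{per}
 \mb z+\wpp\ \text{ is $T$-periodic}\quad\Longleftrightarrow\quad d_1=d_2=0 .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} (i) The functions $\mb u_1$ and $\mb u_3$ are the
$\wpp$ with
\begin{equation}\label{p13}
 \mb p=(\rho,\gamma,\sigma,0)^t\qquad\text{and}\qquad
 \mb p=(\nu,\tau,0,-\sigma/2)^t .
\end{equation}
The first has $\dot\eta=\dot T=0$, since $(\rho,\gamma,\sigma)$ is the cross
product of the gradients of $\eta$ and $T$ in $(\kappa,E,\omega)$. The second has
$\dot T=0$ and $\dot\eta=-T\sigma/2=T\dot b$. So both functions are periodic, and
\eqref{la} gives the chain relations. The left relations follow from
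$(\mb u^t\cJ)\cL=-(\cL\mb u)^t\cJ$, which expresses the symmetry of $\cJ\cL=-\cH$.

(ii) By \eqref{la} and \eqref{per}, $\mb z+\wpp\in\ker\cL$ if and only if
$\dot\omega=\dot b=0$ and $\mb N(\dot\kappa,\dot E)^t=0$. The second formula holds
because the rows of $\mb N$ are $-(\eta_\kappa,\eta_E)$ and $(T_\kappa,T_E)$.

(iii) Now $\ker\cL=Z$, and $\cL$ sends $\mb u_1,\mb u_3$ to a basis of $Z$. Hence
$Z\subset\ran\cL$ and $\mb u_0,\dots,\mb u_3$ is a basis of $\ker\cL^2$. This
space consists of the periodic elements of $G$, namely the $\mb z+\wpp$ with
$d_1=d_2=0$. By \eqref{Fredholm}, \eqref{lc} and \eqref{ld}, such an element is in
$\ran\cL$ if and only if $d_3=d_4=0$ as well. Therefore
\[
 \ker\cL^3/\ker\cL^2\ \cong\ (\ker\cL^2\cap\ran\cL)/Z\ \cong\ \ker\mb D,
\]
where the first isomorphism is induced by $\cL$. If $\det\mb D\neq0$, then
$\ker\cL^3=\ker\cL^2$, and so $\ker\cL^n=\ker\cL^2$ for every $n\ge2$.
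\end{proof}

\begin{remark}
The statement in \cite{LBJM} has two further hypotheses. One, that $A$ is not
constant, holds throughout $\Omega$. The other, that $F(x)$ is linearly
independent of $1$, $x$ and $1/x$, is not needed.
\end{remark}

\section{Consequences for Modulational Stability}\label{sec:mod}

\subsection{Reduction to the Kernel}

From now on the function spaces are complexified, so that the scalar $i$ is
distinct from the matrix $\cJ$. Identities that are linear in $\mb p$ extend to
$\mb p\in\C^4$. Perturbations in \eqref{NLS2} with Floquet exponent $\mu$ and
transverse wavenumber $k$ are governed by the operator
\[
 \cL(\mu,k)=e^{-i\mu y}\cL e^{i\mu y}\pm k^2\cJ
\]
on $T$-periodic functions. We have $\cL(\mu,k)-\lambda=\cJ\cP$, where
\[
 \cP=e^{-i\mu y}(\cH+\lambda\cJ\pm k^2)e^{i\mu y}.
\]
This is a small perturbation of the self-adjoint operator $\cH$, which has no
Jordan blocks. We may therefore use an ordinary Lyapunov--Schmidt reduction onto
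$Z$.

We need one formula beyond \eqref{lin}. Let $\mb Z$ be the matrix with columns
$\mb z_1,\mb z_2$, let $\nabla=\partial_y+S'\cJ$, and put
\[
 \mb m[\mb u]=\int_0^T(\cJ\mb Z)^t\mb u\,dy,\qquad
 \mb q[\mb u]=\mb Z^t\nabla\mb u-(\nabla\mb Z)^t\mb u .
\]
Since $\cH$ is $-\nabla^2$ plus a symmetric matrix, and $\cH\mb Z=0$, we have
Lagrange's identity $\mb q[\mb u]'=-\mb Z^t\cH\mb u$. For real $\mb u$, the
entries of $\mb q[\mb u]$ are the derivatives of the first integrals \eqref{first}
in the direction $\psi$ of \eqref{Hdef}. Thus $\mb q$ vanishes on $Z$. So does
$\mb m$, because $\langle\cJ\mb z_1,\mb z_2\rangle=-\int_0^TAA'\,dy=0$. With the
coefficient $\omega$ in \eqref{first} frozen at its base value $\omega_0$, the two
expressions take on $\Phi$ the values $\kappa-bA^2$ and
$E-b\kappa+\frac12(b^2+\omega_0-\omega)A^2$. Hence
\begin{equation}\label{flux}
 \mb q[\wpp]=\bigl(\dot\kappa-\dot bA^2,\ \dot E-\kappa\dot b
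 -\tfrac12\dot\omega A^2\bigr)^t .
\end{equation}

These formulas are neatest in the coordinates
$\mb r=(\dot\kappa,\dot E-\kappa\dot b)^t$ and $\mb s=(\dot\omega,-2\dot b)^t$.
Define a $4\times4$ matrix $\mb X$ and $2\times2$ matrices $\mb B,\mb C,\mb Q$ by
\[
 \mb p=\mb X\begin{pmatrix}\mb r\\ \mb s\end{pmatrix},\qquad
 \mb X^t\mb D\mb X=\begin{pmatrix}\mb N&\mb B\\ \mb B^t&\mb C\end{pmatrix},\qquad
 \mb Q=\frac{a_-^2}{2}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then $\det\mb X=-\frac12$ and
$\mb X^t\mb d=\bigl(d_1,d_2,d_3,-\frac12(d_4+\kappa d_2)\bigr)^t$. Equations
\eqref{lin} and \eqref{flux} become
\begin{equation}\label{table}
\begin{aligned}
 \cL\wpp&=\mb Z\mb s,\\
 \wpp(\cdot+T)-\wpp&=-\mb Z(\mb N\mb r+\mb B\mb s),\\
 \mb m[\wpp]&=\mb B^t\mb r+\mb C\mb s+\mb Q(\mb N\mb r+\mb B\mb s),\\
 \mb q[\wpp](0)&=\mb r+\mb Q\mb s .
\end{aligned}
\end{equation}
With $U=\int_0^TF(A^2)\,dy$, we also read off from \eqref{first} that
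\[
 \mb\Gamma:=\int_0^T\mb Z^t\mb Z\,dy
 =\begin{pmatrix}M&\kappa T\\ \kappa T&2ET-\omega M-\zeta U\end{pmatrix}.
\]

\begin{prop}\label{prop}
Suppose that $\sigma\ne0$, and write $\eps=|\lambda|+|\mu|+|k|$. Near the origin
there is an analytic function $\Delta(\lambda,\mu,k)$ that vanishes exactly when
$\lambda$ is in the spectrum of $\cL(\mu,k)$. It satisfies
$\Delta=\det\mb F+O(\eps^5)$, where
\[
 \mb F=\lambda^2\mb C-(i\mu T+\lambda\mb B^t)\,\mb N^{-1}(i\mu T+\lambda\mb B)
 \mp k^2\mb\Gamma .
\]
\end{prop}

\begin{proof}
Given $\mb x\in\C^2$, determine $\mb p=O(\eps)$ by
\begin{equation}\label{choice}
 \mb s=\lambda\mb x,\qquad \mb N\mb r+\mb B\mb s=-i\mu T\mb x,
\end{equation}
and set $\cV\mb x=(1-i\mu y)\mb Z\mb x+\wpp$. This is the usual slowly modulated
wave, linearized and truncated at first order. It is periodic by the second line
of \eqref{table}. The function $\mb g=e^{i\mu y}\cV\mb x$ equals
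$\mb Z\mb x+\wpp+O(\eps^2)$ in $C^2[0,T]$. By the first line of \eqref{table},
$\cH\wpp=-\lambda\cJ\mb Z\mb x$, and so $\cP\cV\mb x=O(\eps^2)$. We may thus drop
the factor $e^{-i\mu y}$ in the next integral. Modulo $O(\eps^3)$,
\begin{align*}
 \int_0^T\mb Z^t\cP\cV\mb x\,dy
 &\equiv\int_0^T\mb Z^t(\cH+\lambda\cJ\pm k^2)\mb g\,dy\\
 &\equiv-(e^{i\mu T}-1)\,\mb q[\mb g](0)-\lambda\,\mb m[\mb g]
   \pm k^2\mb\Gamma\mb x\\
 &\equiv-i\mu T\,\mb q[\wpp](0)-\lambda\,\mb m[\wpp]\pm k^2\mb\Gamma\mb x
 \;=\;-\mb F\mb x .
\end{align*}
The second line is Lagrange's identity, and the third holds because $\mb q$ and
$\mb m$ vanish on $Z$. In the last equality we inserted \eqref{table} and
\eqref{choice}; the two terms containing $\mb Q$ cancel.

Let $\Pi$ be the orthogonal projection onto $Z^\perp$. For small $\eps$, each
element of $H^2_{\rm per}$ is uniquely $\cV\mb x+\mb h$ with $\mb h\perp Z$. Use
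the coordinates $(\mb x,\mb h)$ in the domain of $\cP$, and the coordinates
$(\int_0^T\mb Z^t\mb u\,dy,\ \Pi\mb u)$ for $\mb u\in L^2_{\rm per}$. Then
\[
 \cP=\begin{pmatrix}-\mb F+O(\eps^3)&O(\eps)\\
 O(\eps^2)&\Pi\cH+O(\eps)\end{pmatrix},
\]
with blocks that are polynomial in $(\lambda,\mu,k)$. By Theorem \ref{thm}(ii),
$\ker\cH=Z$, so the lower right block is an isomorphism from
$H^2_{\rm per}\cap Z^\perp$ onto $Z^\perp$. Its Schur complement is an analytic
$2\times2$ matrix $-\mb F+O(\eps^3)$, which is invertible exactly when $\cP$ is.
We take $\Delta$ to be its determinant.
\end{proof}

\subsection{The Longitudinal and Transverse Normal Forms}

Setting $k=0$ or $\mu=0$ in Proposition \ref{prop} recovers
\cite[Corollaries 1 and 2]{LBJM}. One coefficient is written differently there,
and we compare the two expressions in Appendix \ref{app}. Let
\begin{align*}
 \mb M^{(2)}&=-\frac\sigma2\begin{pmatrix}
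 \rho M_\kappa+\gamma M_E+\sigma M_\omega&\rho T\\
 \rho T&\nu T+\sigma M/2\end{pmatrix},\\
 \mb M^{(1)}&=i\sigma T\begin{pmatrix}2\rho&\nu+\gamma\\
 \nu+\gamma&2\tau+\sigma\kappa\end{pmatrix},\qquad
 \mb M^{(0)}=2\sigma T\begin{pmatrix}\nu&\tau\\
 \tau&T\eta_\kappa/2\end{pmatrix}.
\end{align*}

\begin{corr}[Normal forms]
Suppose that $\sigma\neq0$ and $\det\mb D\ne0$. For small $\mu$, the spectrum of
$\cL(\mu,0)$ near the origin is given by
\[
 \det\bigl(\lambda^2\mb M^{(2)}+\lambda\mu\mb M^{(1)}+\mu^2\mb M^{(0)}\bigr)
 +O(\eps^5)=0 .
\]
For small $k$, that of $\cL(0,k)$ is given by
\[
 \det\bigl(\lambda^2\mb M^{(2)}\mp k^2\sigma^2\mb\Gamma\bigr)+O(\eps^5)=0 .
\]
Each equation has four small roots, counted with multiplicity. They are
$\Lambda_j\mu+o(\mu)$ and $\Lambda_jk+o(k)$ respectively, where the $\Lambda_j$
are the roots of the corresponding quartic at $\mu=1$ or $k=1$.
\end{corr}

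\begin{proof}
The coefficients of $\lambda^2$, $\lambda\mu$ and $\mu^2$ in $\sigma^2\mb F$ are
the symmetric matrices
\[
 \sigma^2(\mb C-\mb B^t\mb N^{-1}\mb B),\qquad
 -i\sigma^2T(\mb N^{-1}\mb B+\mb B^t\mb N^{-1}),\qquad
 \sigma^2T^2\mb N^{-1}.
\]
The third is $\mb M^{(0)}$, since $\det\mb N=-\sigma$. The two directions
\eqref{p13} satisfy $\mb N\mb r+\mb B\mb s=0$, with $\mb s=(\sigma,0)^t$ and
$\mb s=(0,\sigma)^t$. Their coordinates $\mb r=(\rho,\gamma)^t$ and
$\mb r=(\nu,\tau+\sigma\kappa/2)^t$ are therefore the columns of
$-\sigma\mb N^{-1}\mb B$, so the second matrix is $\mb M^{(1)}$. The columns of
the first are $\sigma(\mb B^t\mb r+\mb C\mb s)=\sigma(d_3,-d_4/2)^t$. By
\eqref{rows} and symmetry, it is $\mb M^{(2)}$.

Schur's determinant formula gives $\det\mb M^{(2)}=-\frac14\sigma^3\det\mb D\ne0$.
So $\Delta(\cdot,0,0)$ has a zero of order four at the origin, and Rouch\'e's
theorem gives the number of small roots. Their asymptotics follow from the same
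theorem after substituting $\lambda=\Lambda\mu$ and dividing by $\mu^4$, and
likewise for $k$.
\end{proof}

\section{Conclusion}

The Jordan structure theorem of \cite{LBJM} follows from a single differentiation
of four identities: the profile equation, the quasi-periodicity condition, and the
formulas for the mass and the momentum density. The matrix $\mb D$ records the
last three of these derivatives. Adding the derivative of the two first integrals
gives both modulational normal forms. As in \cite{LBJM}, we have not treated the
waves with $\kappa=0$, whose amplitude may vanish.

\appendix

\section{Comparison of one matrix element}\label{app}

Let $\xi=\{T,\eta\}_{\kappa,\zeta}$. In the arXiv preprint \cite{LBJM}, the lower
right entry of $\mb M^{(0)}$ is printed in Corollary 1 as
$2\sigma T(\omega\gamma-\zeta\xi-E\sigma)$, while the formulas of its Appendix B
combine to $2\sigma T(\omega\gamma+\zeta\xi-E\sigma)$. The second expression
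agrees with ours, so the sign in the first appears to be a misprint. Indeed, the
vector field
\[
 \mathcal Y=\tfrac12\kappa\partial_\kappa+E\partial_E
 +\omega\partial_\omega+\zeta\partial_\zeta
\]
generates the multiplication of $R$ by constants. From $T=\oint dA/\sqrt R$ and
$\eta=\oint\kappa\,dA/(A^2\sqrt R)$ we get $\mathcal YT=-T/2$ and
$\mathcal Y\eta=0$. Hence
\[
 \omega\gamma+\zeta\xi-E\sigma
 =T_\kappa\,\mathcal Y\eta-\eta_\kappa\,\mathcal YT=T\eta_\kappa/2 .
\]

\end{document}
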